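# The exact covert capacity under sub-exponential timing uncertainty, and its second-order term

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter hides one codeword of length $n$ in one of $L$ slots, where $L\to\infty$ and $\log L=o(n)$. Wang, Arumugam and Bloch determined the covert capacity of this model within a factor $\sqrt2$ and conjectured that their upper bound is tight. We prove the conjecture. More generally, we find the full message–key region for finite-alphabet and Gaussian channels, under total variation and relative entropy, with or without slot boundaries. For binary-input and Gaussian channels we also find the second-order term, which differs between the two metrics, and the exact throughput when the covertness tolerance decays polynomially in $L$.

## 1. Previous results and what is new

Logarithms are natural. Throughout, $\ell=\log L\to\infty$ and $\ell=o(n)$.

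Bash, Goeckel and Towsley [2] showed that on the Gaussian channel a random choice of slot raises the number of covert nats from order $\sqrt n$ to order $\sqrt{n\ell}$. Arumugam and Bloch [3] studied symbol-level asynchronism. Dani, Ramaiyan and Jalihal [4] found the capacity of binary symmetric channels with exponentially many slots.

In the sub-exponential regime, the best bounds known to me on the optimal constant $C$ in $\log M\sim C\sqrt{n\ell}$ are those of Wang, Arumugam and Bloch [1]:
$$
\frac{D(P_1\|P_0)}{\sqrt{\chi^2(Q_1\|Q_0)}}\le C\le\frac{\sqrt2\,D(P_1\|P_0)}{\sqrt{\chi^2(Q_1\|Q_0)}}\quad\text{(binary input)},\qquad
\frac{\sigma_w^2}{\sqrt2\,\sigma_b^2}\le C\le\frac{\sigma_w^2}{\sigma_b^2}\quad\text{(Gaussian)}.\tag{1}
$$
They conjecture that the upper bounds are tight. In Sections III and VI they also leave open the unslotted model, the key length under total variation, the Gaussian channel under relative entropy, and a converse for vanishing tolerance. Second-order expansions are known for the different problem $L=1$ [5, 6].

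Theorem 1 proves the conjecture, answers the first three questions, and allows non-binary inputs. Theorem 2 gives the second-order terms. Theorem 3 gives matching bounds for polynomially vanishing tolerance.

**Sources of the methods.** Coding by resolvability follows Bloch [7], and Lemma 3 is Hayashi's resolvability inequality [8]. Applying that inequality to the choice of slot, in place of the second-moment bound of [1], recovers the factor $\sqrt2$. Truncated second moments and scanning on a grid are standard in signal detection [9, 10]. The receiver's two constraints parallel those of asynchronous communication [11]. The transition at $\kappa=1/4$ in Theorem 3 corresponds to the change from Gaussian to stable fluctuations in sums of random exponentials [12].

## 2. Model and theorems

### Channels

The channel is memoryless. Input $x$ produces the law $P_x$ at the receiver (Bob) and $Q_x$ at the warden (Willie). The idle input is $0$. For a word $\mathbf x$, the product laws are $P_{\mathbf x}$ and $Q_{\mathbf x}$.

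**(F) Finite alphabets.** Assume $P_x\ll P_0$ and $Q_x\ll Q_0$ for all $x$, and that $Q_0$ is not in the convex hull of $\{Q_x:x\ne0\}$. For a vector $\omega=(\omega_x)_{x\neq0}\ge0$ put
$$
B(\omega)=\sum_x\omega_xD(P_x\|P_0),\qquad W(\omega)=\sum_x\omega_xD(Q_x\|Q_0),
$$
$$
g_\omega=\sum_x\omega_x\frac{Q_x-Q_0}{Q_0},\qquad \|\omega\|^2=\mathbb E_{Q_0}g_\omega^2 .
$$
By the convex hull assumption, the sets $\{\omega\geq 0:\|\omega\|\le c\}$ are compact.

**(B) Binary input.** This is (F) with inputs $\{0,1\}$ and $P_1\ne P_0$.

**(G) Gaussian.** Here $P_x=\mathcal N(x,\sigma_b^2)$ and $Q_x=\mathcal N(x,\sigma_w^2)$. For a scalar $\omega\ge0$ put
$$B(\omega)=\frac{\omega}{2\sigma_b^2},\qquad W(\omega)=\frac{\omega}{2\sigma_w^2},\qquad \|\omega\|^2=\frac{\omega^2}{2\sigma_w^4}.$$

In (F), fix a probability vector $\nu$ on the nonzero inputs with $B(\nu)>0$. In (B) and (G), let $\nu=1$. Write
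$$D_b=B(\nu),\qquad D_w=W(\nu),\qquad \chi=\|\nu\|^2 .$$
Both upper bounds in (1) equal $D_b\sqrt{2/\chi}$.

Let $\Pi_\alpha$ be the input law with mass $1-\alpha$ at $0$ and $\alpha\nu_x$ at $x\neq0$ in (F), and $\mathcal N(0,\alpha)$ in (G). Its output laws are $\bar P_\alpha$ and $\bar Q_\alpha$. Put $d_b(\alpha)=D(\bar P_\alpha\|P_0)$ and $d_w(\alpha)=D(\bar Q_\alpha\|Q_0)$. Taylor expansion gives
$$
d_w(\alpha)=\tfrac12\chi\alpha^2+O(\alpha^3),\quad d_w'(\alpha)=\chi\alpha+O(\alpha^2),\quad d_b(\alpha)=O(\alpha^2),\quad d_b'(\alpha)=O(\alpha).\tag{2}
$$
Define
$$F(\alpha)=n\alpha D_b-\max\{\ell,\;n\,d_b(\alpha)\}.$$
In (B) and (G), the *weight* of a word is $|\mathbf x|=\sum_i x_i^2$.

### Codes

An $(M,K)$ code assigns a word of length $n$ to each pair of a message and a key. The message and key are independent and uniform on $M$ and $K$ values. The code is *keyless* if $K=1$.

The word is sent after an independent uniform delay $T$, and the input is $0$ at all other times.

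- In the *slotted* model of [1], $T\in\{0,n,\dots,(L-1)n\}$.
- In the *unslotted* model, $T\in\{0,1,\dots,nL-1\}$.

Given $T\bmod n$, the unslotted model is a shift of the slotted one. We use $N=n(L+2)$ channel outputs in both models; extra idle outputs change nothing.

Bob knows the key but not $T$, and $P_e$ is his average error probability. Willie knows only the code. If $\hat Q$ is the law of his observation, put
$$\mathsf V=\sup_E|\hat Q(E)-Q_0^N(E)|,\qquad \mathsf D=D(\hat Q\|Q_0^N).$$

### Results

Fix $\varepsilon\in[0,1)$ and $\delta\ge0$. Call a pair $(r,r_k)$ of nonnegative numbers *achievable* if some sequence of codes satisfies
$$
\liminf\frac{\log M}{\sqrt{n\ell}}\ge r,\qquad \limsup\frac{\log K}{\sqrt{n\ell}}\le r_k,\qquad\limsup P_e\le\varepsilon,
$$
together with $\limsup\mathsf V\le\delta$ or $\limsup\mathsf D\le\delta$, according to the metric. For $\mathsf V$ we always assume $\varepsilon+\delta<1$.

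**Theorem 1 (capacity region).** In (F) and (G), for either metric and either timing model, $(r,r_k)$ is achievable if and only if some $\omega\ge0$ satisfies
$$\|\omega\|^2\le2,\qquad r\le B(\omega),\qquad r_k\ge W(\omega)-B(\omega).$$
If $W(\omega)<B(\omega)$, keyless codes suffice. In (B) and (G) the region is
$$r\le D_b\sqrt{2/\chi},\qquad r_k\ge r\,(D_w/D_b-1)^+ .$$
In particular, under the hypothesis $D_b>D_w$ of [1], the keyless capacity equals the upper bound in (1).

Let $M^*_{\mathsf V}(\varepsilon,\delta)$ be the supremum of $M$ over codes of length $n$, with any key size, that have $P_e\le\varepsilon$ and $\mathsf V\le\delta$. Define $M^*_{\mathsf D}$ likewise. Let $\Phi$ be the standard normal distribution function.

**Theorem 2 (second order).** Consider (B) or (G), in either timing model, with fixed $\varepsilon,\delta>0$. Let $\alpha_n>0$ solve $n\,d_w(\alpha_n)=\ell$, so that $F(\alpha_n)=D_b\sqrt{2n\ell/\chi}+O(\ell)$. Then
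$$
\log M^*_{\mathsf V}=F(\alpha_n)+D_b\sqrt{\frac n\chi}\;\Phi^{-1}\!\Big(\frac{\delta}{1-\varepsilon}\Big)+o(\sqrt n),
$$
$$
\log M^*_{\mathsf D}=F(\alpha_n)-D_b\sqrt{\frac{n\log\ell}{\chi}}+o(\sqrt n)+O(\sqrt{\ell\log\ell}).
$$

Both remainders in the second formula are $o(\sqrt{n\log \ell})$. So the two metrics have the same capacity, but their optimal message lengths differ by order $\sqrt{n\log\log L}$.

**Theorem 3 (vanishing tolerance).** Consider (B) or (G) in the slotted model, with fixed $\varepsilon\in(0,1)$.

(a) If $\delta_n=L^{-\kappa+o(1)}$, then $\log M^*(\varepsilon,\delta_n)\sim\theta(\kappa)\,D_b\sqrt{n\ell/\chi}$, where for the two metrics
$$
\theta_{\mathsf V}(\kappa)=\begin{cases}\sqrt2-\sqrt{2\kappa},&0<\kappa\le\frac14,\\ \sqrt{1-2\kappa},&\frac14\le\kappa<\frac12,\end{cases}\qquad
\theta_{\mathsf D}(\kappa)=\begin{cases}\sqrt{2+2\kappa}-\sqrt{2\kappa},&0<\kappa\le\frac13,\\ \sqrt{1-\kappa},&\frac13\le\kappa<1.\end{cases}
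$$

(b) If $L\delta_n^2=O(1)$ and $\log(nL)=o(\delta_n\sqrt{nL})$, then
$$
\log M^*_{\mathsf V}(\varepsilon,\delta_n)\sim D_b\sqrt{\frac n\chi\,\log\Big(1+\frac{2\pi L\delta_n^2}{(1-\varepsilon)^2}\Big)} .
$$

The achievability argument sketched in [1, §VI-C] gives $\sqrt{1-2\kappa}$ in place of $\theta_{\mathsf V}$. By (a), that value is optimal exactly when $\kappa\ge1/4$.

In Theorems 2 and 3, keyless codes suffice whenever $D_b>D_w$.

## 3. The warden's statistics

Below, $c$ denotes a positive constant independent of $n$, which may change from line to line.

Let $\lambda_\beta=d\bar Q_\beta/dQ_0$. In (F), $\lambda_\beta=1+\beta g_\nu$. In (G),
$$\log\lambda_\beta(z)=-\tfrac12\log\Big(1+\frac\beta{\sigma_w^2}\Big)+\frac{\beta z^2}{2\sigma_w^2(\sigma_w^2+\beta)} .$$
For a window of $m$ outputs put $S=\sum_{i=1}^m\log\lambda_\beta(Z_i)$. The *flat word* of length $m$ has $\lceil m\beta\rceil$ ones in (B), and all entries equal to $\sqrt\beta$ in (G).

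**Lemma 1.** Let $\beta\to0$ with $m\beta\ge1$. Let the window have law $\bar Q_\beta^m$, or, in (B) and (G), the output law of the flat word. The mean $\mu$ of $S$ is $m\,d_w(\beta)$ in the first case and $m\,d_w(\beta)+O(\beta)$ in the second. In both cases, uniformly for bounded $\rho$ and for all $\tau$,
$$\log\mathbb Ee^{\rho S}=\rho\mu+\tfrac12\rho^2m\chi\beta^2(1+O(\beta)),\tag{3}$$
$$\mathbb P(S>\tau)=\Phi\Big(\frac{\mu-\tau}{\sigma}\Big)+O(m^{-1/2}),\qquad \sigma^2=\operatorname{Var}S=m\chi\beta^2(1+O(\beta)).\tag{4}$$

*Proof.* The first mean is the definition of $d_w$. In (B) and (G), $\mathbb E_{Q_x}\log\lambda_\beta$ is affine in $x^2$ with slope $O(\beta)$, which gives the second.

The second derivative of $\rho\mapsto\log\mathbb Ee^{\rho S}$ is the sum of the variances of the terms $\log\lambda_\beta(Z_i)$ under their laws tilted by $\lambda_\beta^\rho$.

In (F), $\log\lambda_\beta=\beta g_\nu+O(\beta^2)$, and tilts of $Q_0$ or $\bar Q_\beta$ are within $O(\beta)$ of $Q_0$. Each such variance is therefore $\chi\beta^2(1+O(\beta))$. The $O(m\beta)$ ones of a flat word contribute $O(m\beta^3)$ in total.

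In (G), each tilted law is Gaussian with mean $O(\sqrt\beta)$ and variance $\sigma_w^2(1+O(\beta))$. The variance of $\log\lambda_\beta$ is again $\chi\beta^2(1+O(\beta))$.

This proves (3) and the formula for $\sigma^2$. Each term has third absolute central moment $O(\beta^3)$, so the Berry–Esseen theorem gives (4). ∎

**Lemma 2.** In (B) and (G), the law of $S$ under $Q_{\mathbf x}$ depends only on $|\mathbf x|$, and it is stochastically nondecreasing in $|\mathbf x|$.

*Proof.* In (B), $Q_1=(1+g_\nu)Q_0$. Hence $g_\nu$, and with it $\log\lambda_\beta$, is stochastically larger under $Q_1$ than under $Q_0$.

In (G), $S$ is increasing in $\sum Z_i^2$. By rotation we may take $\mathbf x=(\sqrt{|\mathbf x|},0,\dots,0)$. Finally, $|\mathcal N(x,\sigma_w^2)|$ is stochastically increasing in $x\ge0$. ∎

**Lemma 3.** Let $U_1,\dots,U_J\ge0$ satisfy $\mathbb E[U_j\mid U_1]\le1$ for $j\ge2$. For $0<\rho\le1$,
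$$\mathbb E\log\Big(\frac1J\sum_jU_j\Big)\le\frac{\mathbb EU_1^\rho}{\rho J^\rho}.$$

*Proof.* By Jensen's inequality given $U_1$, the left side is at most $\mathbb E\log(1+U_1/J)$. Then use $\log(1+y)\le\rho^{-1}\log(1+y^\rho)\le y^\rho/\rho$. ∎

Let $\bar{\mathsf V}(\alpha)$ and $\bar{\mathsf D}(\alpha)$ be the two metrics in the slotted model when the transmitted word is random with law $\Pi_\alpha^n$. Take $m=n$ and $\beta=\alpha$ in the definition of $S$. Write $\mathbb P_\alpha,\mathbb E_\alpha$ for the law $\bar Q_\alpha^n$, and $\mathbb E_0$ for the idle law.

Let $\Lambda_t$ be the value of $e^S$ in slot $t$. Willie's likelihood ratio is $L^{-1}\sum_t\Lambda_t$. Under the idle law the $\Lambda_t$ are i.i.d. with mean $1$, and
$$\bar{\mathsf V}=\tfrac12\mathbb E_0\Big|\frac1L\sum_t\Lambda_t-1\Big|,\qquad \mathbb E_0\Lambda_t^{1+\rho}=\mathbb E_\alpha e^{\rho S}.$$

**Lemma 4.** For $0<\rho\le1$ and every $\tau$,
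$$\bar{\mathsf D}(\alpha)\le\rho^{-1}\,\mathbb E_\alpha e^{\rho(S-\ell)},\tag{5}$$
$$\bar{\mathsf V}(\alpha)\le\mathbb P_\alpha(S>\tau)+\tfrac12e^{(\tau-\ell)/2},\tag{6}$$
$$\bar{\mathsf V}(\alpha)\le2\big(\mathbb E_\alpha e^{\rho(S-\ell)}\big)^{1/(1+\rho)}.\tag{7}$$

*Proof.* For (5), assume by symmetry that slot $1$ is used, and apply Lemma 3 to $U_t=\Lambda_t$.

For (6), split $\Lambda_t$ into $\Lambda_t1\{\Lambda_t\le e^\tau\}$ and the rest. Under the idle law the first part has variance at most $e^\tau$, and the second has mean $\mathbb P_\alpha(S>\tau)$. Their centred averages thus have $L^1$ norms at most $\sqrt{e^\tau/L}$ and $2\mathbb P_\alpha(S>\tau)$.

For (7), the von Bahr–Esseen inequality [13] states that $\mathbb E|\sum\xi_t|^{1+\rho}\le2\sum\mathbb E|\xi_t|^{1+\rho}$ for independent centred $\xi_t$. Apply it to $\xi_t=\Lambda_t-1$, using $\mathbb E_0|\xi_t|^{1+\rho}\le 2\mathbb E_0\Lambda_t^{1+\rho}$. ∎

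Two further facts are used in the converses. First, if an event has probability $p$ under $\hat Q$ and at most $q<1$ under $Q_0^N$, then by data processing
$$\mathsf V\ge p-q,\qquad \mathsf D\ge p\log(1/q)-\log2.\tag{8}$$

Second, put $h=\lceil n/\ell\rceil$. The *scan windows* are the intervals of length $n+h$ whose delays are the multiples of $h$ in $[0,nL)$. There are at most $2\ell L$ of them. In either timing model, one of them contains the whole transmitted word.

## 4. Two coding lemmas

Call a sequence $\alpha=\alpha(n)$ *admissible* if $\alpha\to0$ and $\log(nL)=o(n\alpha)$. Then $F(\alpha)\sim n\alpha D_b$. For each admissible $\alpha$ fix a sequence $u$ with
$$\sqrt{n\alpha}+\log n=o(u),\qquad u=o(\min\{\sqrt n,\,n\alpha\}).$$
Such a sequence exists because $\sqrt{n\alpha}+\log n=o(\min\{\sqrt n,n\alpha\})$.

**Lemma 5.** In (F) or (G), let $\alpha$ be admissible and $\eta>0$. Put
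$$M=\lfloor e^{F(\alpha)-3u}\rfloor,\qquad K=\lceil e^{(D_w-D_b+\eta)^+n\alpha}\rceil .$$
In either timing model there are $(M,K)$ codes with $P_e\to0$ and, for large $n$,
$$\mathsf V\le\bar{\mathsf V}(\alpha)+e^{-cn\alpha},\qquad \mathsf D\le4\bar{\mathsf D}(\alpha)+e^{-cn\alpha}.$$
If $D_b>D_w$ and $\eta$ is small, then $K=1$.

*Proof.* Draw all codewords independently from $\Pi_\alpha^n$.

*Decoding.* Say that a word $\mathbf x$ *passes* on a window $\mathbf y$ of length $n$ if

1. $\log(P_{\mathbf x}/P_0^n)(\mathbf y)\ge n\alpha D_b-u$, and
2. every prefix sum and every suffix sum of the terms $\log(\bar P_\alpha/P_0)(y_i)$ is at most $n\,d_b(\alpha)+u$.

Bob looks among the $M$ words belonging to his key. He outputs the unique message whose word passes at some allowed delay, and fails if there is no such unique message.

Consider the true word at the true delay. The sum in condition 1 has mean $n\alpha D_b$ and variance $O(n\alpha)$. The terms in condition 2 are i.i.d. with mean $d_b(\alpha)\ge0$ and variance $O(\alpha^2)$. By the inequalities of Chebyshev and Kolmogorov, the true word passes with probability $1-o(1)$.

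Any other word is independent of Bob's observation. On an idle window it passes with probability at most $e^{u-n\alpha D_b}$, by Markov's inequality. At most $2n$ windows overlap the transmission. Each of them has law $\bar P_\alpha$ on a prefix or suffix and $P_0$ elsewhere. Where condition 2 holds, this law has density at most $e^{nd_b(\alpha)+u}$ with respect to $P_0^n$. So the probability that some wrong word passes is at most
$$M\big(nL+2n\,e^{nd_b(\alpha)+u}\big)e^{u-n\alpha D_b}\le3nMe^{2u-F(\alpha)}\le3ne^{-u}\to0 .$$

*Covertness.* Let $X\sim\Pi_\alpha$, let $Z$ be Willie's output, and put $G(\rho)=\mathbb E\,(Q_X(Z)/\bar Q_\alpha(Z))^\rho$. In (F),
$$G(\rho)=1+\alpha\Big(\sum_x\nu_x\mathbb E_{Q_x}(Q_x/Q_0)^\rho-1\Big)+O(\alpha^2).$$
In (G), a Gaussian integral gives
$$G(\rho)=\Big(1+\frac{\alpha}{\sigma_w^2}\Big)^{\rho/2}\Big(1-\frac{\rho^2\alpha}{\sigma_w^2+\alpha}\Big)^{-1/2}.$$
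In both cases $\log G(\rho)=\alpha(\rho D_w+O(\rho^2))+O(\alpha^2)$ for $0<\rho\le 1$.

Let $Q^*=\mathbb E\hat Q$ be the average over codebooks. Revealing $T$ can only increase $D(\hat Q\|Q^*)$. Apply Lemma 3 with $U_j=(Q_{\mathbf X_j}/\bar Q_\alpha^n)(\mathbf Z)$, where $\mathbf Z$ is the output of the codeword $\mathbf X_1$. Since $\log MK\ge(D_w+\eta-o(1))n\alpha$, a small fixed $\rho$ gives
$$\mathbb E\,D(\hat Q\|Q^*)\le\rho^{-1}(MK)^{-\rho}G(\rho)^n\le e^{-cn\alpha}.$$
Also $\mathbb E\,\mathsf D=\mathbb E\,D(\hat Q\|Q^*)+D(Q^*\|Q_0^N)$.

In the slotted model the two metrics of $Q^*$ are $\bar{\mathsf V}(\alpha)$ and $\bar{\mathsf D}(\alpha)$. In the unslotted model they are no larger, by convexity after conditioning on $T\bmod n$.

By Markov's inequality, some codebook has each of $P_e$, $D(\hat Q\|Q^*)$ and $\mathsf D$ at most four times its mean. Pinsker's inequality and the triangle inequality then give the bound on $\mathsf V$. ∎

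**Padding.** Given such a code and $\varepsilon'<1$, add messages encoded by the zero word until they form a fraction $\varepsilon'+o(1)$ of all messages. Then $P_e\le\varepsilon'+o(1)$, and $\mathsf V$ is multiplied by $1-\varepsilon'+o(1)$. In particular, if $\varepsilon+\delta>1$, the throughput under $\mathsf V$ is unbounded.

For the converses we use a standard decoding bound. Let $P^{(j)}$ be Bob's law under message $j$, let $P^\circ$ be any law dominating these, and let $\mathcal J$ be a set of messages. Since decoding sets are disjoint, for every $\gamma$,
$$
\frac1M\sum_{j\in\mathcal J}P^{(j)}(\text{correct})\le\max_{j\in\mathcal J}P^{(j)}\Big(\log\frac{dP^{(j)}}{dP^\circ}>\gamma\Big)+\frac{e^\gamma}M.\tag{9}
$$

**Lemma 6.** In (B) or (G), let $\alpha$ be admissible. In either timing model, suppose $P_e\le\varepsilon$ and $\log M\ge F(\alpha)+3u$. Then at least a fraction $1-\varepsilon-o(1)$ of the $MK$ codewords have weight greater than $n\alpha$.

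*Proof.* Fix the key, and let $\mathcal J$ be the set of messages whose words have weight at most $n\alpha$. Take $\gamma=F(\alpha)+2u$. It suffices to show that the maximum in (9) is $o(1)$, uniformly in the key. We may give Bob side information.

Suppose $n\,d_b(\alpha)\ge\ell$. Reveal $T$, so that only the transmitted window matters, and take $P^\circ=\bar P_\alpha^n$. The log-likelihood ratio has mean $\sum_iD(P_{x_i}\|\bar P_\alpha)$. This is affine in $|\mathbf x|$, has positive slope for small $\alpha$, and equals $n\alpha D_b-n\,d_b(\alpha)=F(\alpha)$ at $|\mathbf x|=n\alpha$. The variance is $O(|\mathbf x|+n\alpha^2)=o(u^2)$. Chebyshev's inequality finishes this case.

Suppose $n\,d_b(\alpha)<\ell$. Reveal only $T\bmod n$, and take $P^\circ=P_0^N$. The likelihood ratio is $L^{-1}\sum_tU_t$, where $U_t$ is $P_{\mathbf x}/P_0^n$ evaluated in slot $t$.

In the true slot, $\log U_t$ has mean $D_b|\mathbf x|\le n\alpha D_b$ and variance $O(n\alpha)$. That slot therefore contributes at most $e^{F(\alpha)+u}$ with probability $1-o(1)$. The other slots contribute a total of mean at most $1$, which is below $e^{F(\alpha)+u}$ with probability $1-o(1)$. Since $2e^{F(\alpha)+u}<e^\gamma$ for large $n$, the claim follows. ∎

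## 5. Proof of Theorem 1

Put $R=\sqrt{n\ell}$.

### Achievability

The case $r=0$ is trivial, so let $B(\omega)>0$ and $\|\omega\|^2\le2$. Write $\omega=w\nu$, where $w>0$ and $\nu$ is a probability vector. Fix $t\in(0,1)$ and take the admissible sequence $\alpha=twR/n$. Then $n\chi\alpha^2\le2t^2\ell$. By (2), (3) and (5),
$$\bar{\mathsf D}(\alpha)\le\rho^{-1}\exp\big\{-\rho\ell\,[\,1-(1+\rho)t^2-o(1)]\big\}.$$
This tends to $0$ for a fixed $\rho\in(0,1]$ with $(1+\rho)t^2<1$.

Lemma 5 and Pinsker's inequality give codes with $P_e,\mathsf D,\mathsf V\to0$ and
$$\log M\sim tB(\omega)R,\qquad \log K\le\big((W(\omega)-B(\omega))^++w\eta+o(1)\big)R .$$
They are keyless if $W(\omega)<B(\omega)$ and $\eta$ is small. Let $t\uparrow1$ and $\eta\downarrow0$ sufficiently slowly with $n$.

### Converse

For a codeword $\mathbf x$, let $\omega(\mathbf x)$ be the vector of counts of its nonzero letters divided by $R$ in (F), and $|\mathbf x|/R$ in (G). Fix $\eta>0$. Call $\mathbf x$

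- *loud* if $\|\omega(\mathbf x)\|>\sqrt2+\eta$;
- *exposed* if it is not loud and $R\,W(\omega(\mathbf x))\ge\log MK+\eta R$;
- *weak* if it is not loud and $R\,B(\omega(\mathbf x))\le\log M-\eta R$.

**Willie detects loud words.** In (F), let $\mathcal F$ be a fine finite net of the sphere $\{f:\mathbb E_{Q_0}f=0,\ \mathbb E_{Q_0}f^2=1\}$. In (G), let $\mathcal F$ consist of $f(z)=(z^2-\sigma_w^2)/(\sqrt2\sigma_w^2)$.

Willie raises an alarm if, for some $f\in\mathcal F$, the sum of $f(Z_i)$ over some scan window exceeds $(\sqrt2+\eta/4)R$. We have $\log\mathbb E_{Q_0}e^{yf}=y^2/2+O(y^3)$ as $y\to0$, and $R=o(n)$. By Chernoff's bound, the false-alarm probability is at most
$$2\ell L|\mathcal F|\exp\big\{-(1-o(1))(\sqrt2+\eta/4)^2\ell/2\big\}\to0 .$$

On a window containing $\mathbf x$, the sum has mean $R\,\mathbb E_{Q_0}[fg_{\omega(\mathbf x)}]$ in (F) and $R\|\omega(\mathbf x)\|$ in (G). If the net is fine enough, every loud word has an $f$ for which this mean $\mu$ is at least $(\sqrt2+\eta/2)R$. The variance is $O(n+\mu)=o(\mu^2)$. So loud words are detected with probability $1-o(1)$, uniformly.

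**Willie detects exposed words.** He also raises an alarm if
$$\log(Q_{\mathbf x}/Q_0^n)\ge\log MK+\eta R/2$$
for some codeword $\mathbf x$ at some delay. By Markov's inequality, this adds at most $nLe^{-\eta R/2}=o(1)$ to the false-alarm probability.

When an exposed word is sent, its own statistic has mean $R\,W(\omega(\mathbf x))$. The variance is $O(R)$, because $\omega(\mathbf x)$ lies in a fixed compact set. So the word is detected with probability $1-o(1)$.

By (8), loud and exposed words together form a fraction at most $\delta+o(1)$ of the code under $\mathsf V$, and a fraction $o(1)$ under $\mathsf D$.

**Bob fails on weak words.** Fix the key and reveal $T$. For a weak word, $\log(P_{\mathbf x}/P_0^n)$ has mean $R\,B(\omega(\mathbf x))$ and variance $O(R)$. Apply (9) with $P^\circ=P_0^n$ and $\gamma=\log M-\eta R/2$. The probability that a weak word is sent and decoded correctly is $o(1)$. So weak words form a fraction at most $\varepsilon+o(1)$.

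**Conclusion.** For large $n$, these fractions sum to less than $1$, so some codeword has none of the three properties. Its vector $\omega$ satisfies
$$\|\omega\|\le\sqrt2+\eta,\qquad B(\omega)\ge r-\eta-o(1),\qquad W(\omega)-B(\omega)\le r_k+2\eta+o(1).$$
Let $n\to\infty$ and then $\eta\to0$, and take a convergent subsequence. ∎

## 6. Proof of Theorem 2

Put $s=\sqrt{2\ell}$ and $a=\sqrt{\log\ell}$. By (2), $\alpha_n\sqrt{n\chi}=s(1+O(\alpha_n))$, which gives the stated estimate of $F(\alpha_n)$.

For $|b|\le2a$ define the admissible sequence
$$\alpha[b]=\alpha_n+b/\sqrt{n\chi}.$$
Since $d_b'(\alpha)=O(\alpha)$,
$$F(\alpha[b])=F(\alpha_n)+D_b\sqrt{n/\chi}\;b+O(|b|\sqrt\ell).\tag{10}$$

Let $m\in\{n,n+h\}$ and $\beta=n\alpha[b]/m$. By (2) and $m/n=1+O(1/\ell)$,
$$n\,d_w(\alpha[b])=\ell+bs\,(1+O(\alpha_n+a/s)),\qquad m\,d_w(\beta)=n\,d_w(\alpha[b])+O(1).$$
Note that $a^3/s\to0$. For both laws in Lemma 1 we therefore have
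$$\mu=\ell+s\big(b+O(\alpha_n|b|)+o(1)\big),\qquad m\chi\beta^2=s^2\big(1+O(\alpha_n+a/s)\big).\tag{11}$$
By (4), uniformly for $|b|\le 2a$ and $0\le t\le1$,
$$\mathbb P(S>\ell+ts)=\Phi\big(b-t+O(\alpha_n|b|)+o(1)\big)+O(n^{-1/2}).\tag{12}$$

**A test for both converses.** Suppose a code has $P_e\le\varepsilon$ and $\log M\ge F(\alpha[b])+3u$. Take $m=n+h$. Willie raises an alarm if $S>\ell+ts$ in some scan window. Since $\mathbb E_0e^S=1$, the false-alarm probability is at most
$$q=2\ell e^{-ts}.\tag{13}$$

By Lemma 6, a fraction at least $1-\varepsilon-o(1)$ of the words have weight above $n\alpha[b]=m\beta$. Such a word lies in some scan window. By Lemma 2, it triggers the alarm there at least as often as the flat word does. So the detection probability satisfies
$$p\ge(1-\varepsilon-o(1))\,\Phi\big(b-t+O(\alpha_n|b|)+o(1)\big)-O(n^{-1/2}).\tag{14}$$

### Total variation

*Converse.* Fix $b$ with $(1-\varepsilon)\Phi(b)>\delta$, and take $t=s^{-1/2}$. Then $q\to0$, and (8) and (14) give $\mathsf V>\delta$ for large $n$. Hence $\log M^*_{\mathsf V}\le F(\alpha[b])+o(\sqrt n)$.

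*Achievability.* Fix $b$ with $(1-\varepsilon)\Phi(b)<\delta$. Using (6) with $\tau=\ell+\sqrt s$ and (12) with $m=n$, we get
$$\bar{\mathsf V}(\alpha[b])\le\Phi(b)+o(1).$$
Apply Lemma 5, and pad with a fraction $\varepsilon'<\varepsilon$ such that $(1-\varepsilon')\Phi(b)<\delta$. This gives $\log M^*_{\mathsf V}\ge F(\alpha[b])-o(\sqrt n)$.

Let $b\to\Phi^{-1}(\delta/(1-\varepsilon))$ from each side, and use (10) and $\ell=o(n)$.

### Relative entropy

Fix $\eta\in(0,1)$. Let $A$ be a constant larger than the implied constants in the $O(\alpha_n a)$ and $O(\alpha_n a^2)$ terms below. These constants are uniform over $|b|\le2a$, so they do not depend on $A$ or $\eta$. Note that $se^{-a^2/2}=\sqrt2$.

*Achievability.* Take $b=-a-\eta-A\alpha_na$ and $\rho=a/s$. By (3), (5) and (11),
$$
\bar{\mathsf D}(\alpha[b])\le\frac sa\exp\Big\{ab+\frac{a^2}2+O(\alpha_na^2)+o(a)\Big\}\le\frac{\sqrt2}{a}\,e^{-\eta a+o(a)}\to0 .
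$$
Lemma 5 gives $\log M^*_{\mathsf D}\ge F(\alpha[b])-o(\sqrt n)$.

*Converse.* Take $b=-a+3\eta+A\alpha_na$ and $t=\eta$. For large $n$, (13) and (14) give
$$\log(1/q)\ge\eta s/2,\qquad p\ge c\,\Phi(-a+\eta)-O(n^{-1/2}).$$
The standard Gaussian tail bound gives $s\,\Phi(-a+\eta)\ge c\,e^{\eta a}/a\to\infty$, while $s/\sqrt n\to0$. By (8), $\mathsf D\to\infty$. Hence $\log M^*_{\mathsf D}\le F(\alpha[b])+o(\sqrt n)$.

Insert both values of $b$ in (10). Since $\sqrt n\,\alpha_na=O(\sqrt{\ell\log\ell})$ and $\eta$ is arbitrary, the second formula follows. ∎

## 7. Proof of Theorem 3

In this section $m=n$ and $\beta=\alpha$.

### Part (a)

Fix $\theta\in(0,\sqrt2)$ and put $\alpha=\theta\sqrt{\ell/(n\chi)}$. The inverses of $\theta_{\mathsf V}$ and $\theta_{\mathsf D}$ are the continuous, strictly decreasing functions
$$
\kappa_{\mathsf V}(\theta)=\begin{cases}(1-\theta^2)/2,&\theta^2\le\frac12,\\(\sqrt2-\theta)^2/2,&\theta^2\ge\frac12,\end{cases}\qquad
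\kappa_{\mathsf D}(\theta)=\begin{cases}1-\theta^2,&\theta^2\le\frac23,\\(2-\theta^2)^2/(8\theta^2),&\theta^2\ge\frac23.\end{cases}
$$
Since $F(\alpha)\pm3u\sim\theta D_b\sqrt{n\ell/\chi}$, it suffices to prove two statements for each metric:

1. The codes of Lemma 5 have metric at most $L^{-\kappa(\theta)+o(1)}$.
2. Every code with $P_e\le\varepsilon$ and $\log M\ge F(\alpha)+3u$ has metric at least $L^{-\kappa(\theta)-o(1)}$.

For both laws in Lemma 1 and every fixed real $\rho$, (3) gives
$$\mathbb Ee^{\rho S}=L^{\rho(1+\rho)\theta^2/2+o(1)}.\tag{15}$$

*Proof of statement 1.* Insert (15) in (7) with $\rho=\min\{1,\sqrt2/\theta-1\}$, and in (5) with $\rho=\min\{1,\theta^{-2}-\frac12\}$. This yields the exponents $\kappa_{\mathsf V}(\theta)$ and $\kappa_{\mathsf D}(\theta)$. The extra term $e^{-cn\alpha}$ in Lemma 5 is smaller than every fixed power of $1/L$, because $\ell=o(n\alpha)$.

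*Proof of statement 2.* Fix $y>\theta$ and put $\tau=(y\theta-\theta^2/2)\ell$. Let $q$ and $p$ be the probabilities of $\{S>\tau\}$ in an idle slot and in the active slot, the latter averaged over codewords.

Chernoff's bound with parameter $y/\theta$, together with $\mathbb E_0e^{\rho S}=\mathbb E_\alpha e^{(\rho-1)S}$, gives
$$q\le L^{-y^2/2+o(1)}.$$
The limiting exponent in (15) is finite and differentiable for all real $\rho$. By the Gärtner–Ellis theorem [14, Thm. 2.3.6], under the flat word $S/\ell$ obeys a large deviation principle with speed $\ell$ and rate function $(x-\theta^2/2)^2/(2\theta^2)$. With Lemmas 2 and 6, this gives
$$p\ge L^{-(y-\theta)^2/2-o(1)}.$$
In particular, $q=o(p)$.

Let $H$ count the slots in which $S>\tau$. For every integer $k\ge0$,
$$\hat Q(H>k)-Q_0^N(H>k)=(p-q)\,\mathbb P(\mathrm{Bin}(L-1,q)=k).\tag{16}$$
By Chebyshev's inequality, the largest atom of this binomial law is at least $c/\sqrt{1+Lq}$. Therefore
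$$\mathsf V\ge\frac{c\,p}{\sqrt{1+Lq}}.\tag{17}$$
The choice $y=\min\{2\theta,\sqrt2\}$ gives $\mathsf V\ge L^{-\kappa_{\mathsf V}(\theta)-o(1)}$.

For relative entropy we claim that
$$\mathsf D\ge\frac{c\,p^2}{p+Lq}\ge\frac c2\min\Big\{p,\frac{p^2}{Lq}\Big\}.\tag{18}$$
If $Lq\ge\frac12$, this follows from (17) and Pinsker's inequality. Otherwise, let $p_1$ and $p_0$ be the probabilities of $\{H>0\}$ under $\hat Q$ and $Q_0^N$. For large $n$, (16) gives $p_1-p_0\ge p/4$. Also $p_1\le p+Lq$. By data processing,
$$\mathsf D\ge\int_{p_0}^{p_1}\frac{p_1-x}{x(1-x)}\,dx\ge\frac{(p_1-p_0)^2}{2p_1},$$
which proves (18).

If $\theta^2\le\frac23$, take $y=2\theta$. The two terms in the minimum in (18) are at least $L^{-\theta^2/2-o(1)}$ and $L^{-(1-\theta^2)-o(1)}$, and $\theta^2/2\le1-\theta^2$.

If $\theta^2\ge\frac23$, take $y=\theta/2+1/\theta$. Then $y^2/2-1=(y-\theta)^2/2=\kappa_{\mathsf D}(\theta)$.

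In both cases $\mathsf D\ge L^{-\kappa_{\mathsf D}(\theta)-o(1)}$. This proves (a).

### Part (b)

Put $\delta'=\delta_n/(1-\varepsilon)$ and $s_n=\sqrt{\log(1+2\pi L\delta'^2)}$. Fix $t>0$, and let $\alpha=ts_n/\sqrt{n\chi}$ and $v=t^2s_n^2$. The hypotheses imply that $\alpha$ is admissible, that $v$ is bounded, and that $e^{-cn\alpha}=o(\delta_n)$ for every $c>0$. Also $\alpha=v/(\chi n\alpha)=o(v)$.

By (2) and (3), for $k=2,3,4$,
$$\mathbb E_0\Lambda_1^k=\exp\{k(k-1)v/2+o(v^2)\}.$$
Hence, under the idle law, $\operatorname{Var}\Lambda_1\sim e^v-1\ge v$, and
$$\mathbb E_0(\Lambda_1-1)^4=e^{6v}-4e^{3v}+6e^v-3+o(v^2)=O(v^2).$$

Lyapunov's central limit theorem therefore applies to $\sum_j(\Lambda_j-1)$. The normalized sums are bounded in $L^2$, so their first absolute moments converge to $\sqrt{2/\pi}$. Thus
$$\bar{\mathsf V}(\alpha)\sim\sqrt{\frac{e^{t^2s_n^2}-1}{2\pi L}}.$$
By convexity of the exponential, this is at most $(t+o(1))\delta'$ if $t<1$, and at least $(t-o(1))\delta'$ if $t>1$.

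*Achievability.* For $t<1$, apply Lemma 5 and pad with a fraction $\varepsilon'<\varepsilon$ such that $t(1-\varepsilon')<1-\varepsilon$. This gives
$$\log M^*_{\mathsf V}\ge(t-o(1))\,D_bs_n\sqrt{n/\chi}.$$

*Converse.* For $t>1$, let $E=\{\sum_j\Lambda_j>L\}$. Let $\Delta(\mathbf x)$ be the probability of $E$ when $\mathbf x$ is sent, minus $Q_0^N(E)$. Condition on the idle slots and apply Lemma 2. It shows that $\Delta(\mathbf x)$ is a nondecreasing function of $|\mathbf x|$. Since $\Delta$ vanishes at the zero word, $0\le\Delta\le1$.

For $\mathbf X\sim\Pi_\alpha^n$, the event $E$ is the optimal test, so $\mathbb E\Delta(\mathbf X)=\bar{\mathsf V}(\alpha)$. Chernoff's bound gives $\mathbb P(|\mathbf X|>tn\alpha)\le e^{-cn\alpha}$. Every word of weight above $tn\alpha$ therefore satisfies
$$\Delta(\mathbf x)\ge\bar{\mathsf V}(\alpha)-e^{-cn\alpha}\ge(t-o(1))\delta'.$$

Suppose $P_e\le\varepsilon$ and $\log M\ge F(t\alpha)+3u$. By Lemma 6, a fraction at least $1-\varepsilon-o(1)$ of the codewords have such weight. Averaging $\Delta$ over the code gives $\mathsf V\ge(t-o(1))\delta_n>\delta_n$ for large $n$. Hence
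$$\log M^*_{\mathsf V}\le(t^2+o(1))\,D_bs_n\sqrt{n/\chi}.$$
Letting $t\to1$ in both bounds proves (b). ∎

## References

[1] S.-Y. Wang, K. S. K. Arumugam, M. R. Bloch, "Bounds on covert capacity with sub-exponential random slot selection," *IEEE Trans. Inf. Theory*, 2025, doi:10.1109/TIT.2025.3589575; arXiv:2409.07777.

[2] B. A. Bash, D. Goeckel, D. Towsley, "Covert communication gains from adversary's ignorance of transmission time," *IEEE Trans. Wireless Commun.* 15 (2016).

[3] K. S. K. Arumugam, M. R. Bloch, "Keyless asynchronous covert communication," *Proc. IEEE Information Theory Workshop*, 2016.

[4] V. Dani, V. Ramaiyan, D. Jalihal, "Covert communication over asynchronous channels with timing advantage," *Proc. IEEE Information Theory Workshop*, 2021.

[5] M. Tahmasbi, M. R. Bloch, "First- and second-order asymptotics in covert communication," *IEEE Trans. Inf. Theory* 65 (2019).

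[6] Q. Zhang, L. Zhou, X. Li, "Exact second-order asymptotics for covert communication over DMCs with variational distance constraints," arXiv:2609.24675, 2026.

[7] M. R. Bloch, "Covert communication over noisy channels: a resolvability perspective," *IEEE Trans. Inf. Theory* 62 (2016).

[8] M. Hayashi, "Exponential decreasing rate of leaked information in universal random privacy amplification," *IEEE Trans. Inf. Theory* 57 (2011).

[9] Yu. I. Ingster, I. A. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*, Springer, 2003.

[10] E. Arias-Castro, D. L. Donoho, X. Huo, "Near-optimal detection of geometric objects by fast multiscale methods," *IEEE Trans. Inf. Theory* 51 (2005).

[11] V. Chandar, A. Tchamkerten, D. Tse, "Asynchronous capacity per unit cost," *IEEE Trans. Inf. Theory* 59 (2013).

[12] G. Ben Arous, L. V. Bogachev, S. A. Molchanov, "Limit theorems for sums of random exponentials," *Probab. Theory Related Fields* 132 (2005).

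[13] B. von Bahr, C.-G. Esseen, "Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$," *Ann. Math. Statist.* 36 (1965).

[14] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
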